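\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Determinantal Calabi--Yau threefolds from one Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G.~and M.~Kapustka on the Hodge numbers and the K\"ahler cones of three determinantal Calabi--Yau threefolds. Each threefold, or its double cover, is a linear section of a projective bundle on which the inner terms of the Koszul complex are acyclic. We also correct a count of nodes, and check by hand that the degree $6$ and $7$ steps of their cascade are nodal.
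\end{abstract}
\maketitle

\section{Introduction}
Throughout, a Calabi--Yau threefold is a connected complex projective manifold $X$ of dimension three with $\omega_X\simeq\OO_X$ and $H^1(\OO_X)=0$. We add the word nodal or normal when singularities are allowed. Our purpose is to prove by elementary means the main result of G.~and M.~Kapustka \cite{KK}, which concerns the threefolds $X_i\subset\PP^{i+1}$ defined by the $3\times3$ minors of the generic matrices of linear forms in Table \ref{tab}. The index $i$ is the degree of the del Pezzo surface that corresponds to $X_i$ in an analogy due to Gross and Popescu \cite{GP}.

\begin{table}[h]
\caption{The threefolds}\label{tab}
\begin{tabular}{|c|c|c|c|}\hline
$i$ & matrix & $(h^{1,1},h^{1,2})$ & the two faces contract\\ \hline
6 & $4\times4$ & $(2,34)$ & $56$ lines; $56$ lines\\ \hline
7 & $4\times5$ partially symmetric & $(2,25)$ & $65$ lines; $\PP^1\times\PP^1$\\ \hline
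8 & $5\times5$ symmetric & $(1,26)$ & \\ \hline
\end{tabular}
\end{table}

The result says that the $X_i$ are Calabi--Yau with these Hodge numbers, and describes the contractions given by the faces of their K\"ahler cones. In \cite{KK} the number $h^{1,1}$ comes from Pragacz's computation of Chow groups and a Lefschetz theorem. The number $h^{1,2}$ is carried along a cascade of unprojections starting from the Pfaffian threefold, with the help of computer algebra and of the deformation theory of Namikawa and Gross.

Parts of the result have other proofs. The Hodge numbers of $X_6$ already appear in \cite{GP}, and Bertin \cite{Be} treats threefolds of this kind by computer. Honma and Manabe \cite{HM} list resolutions of determinantal quartics in $G(2,4)$, including the quartic attached to $X_6$. They realize them in products of $G(2,4)$ with a projective space and use Koszul complexes to compute Hodge numbers. Hosono and Takagi \cite[Prop.~2.1]{HT}, following Oliva, obtain the Hodge numbers of $X_8$ from its double cover, to which they apply the Lefschetz theorem and an Euler number computation.

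We get both Hodge numbers in all three cases from one statement, Proposition \ref{hodge}. The threefold (for $i=8$ its double cover) is cut out by $n$ sections of $\OO(1)$ in a $\PP^{n-1}$-bundle $P$ with $\omega_P=\OO(-n)$. The Koszul method is classical, but in this ambient space it involves almost no computation: the inner terms are acyclic, and the last term is handled by Serre duality. As a result $h^{1,1}$ is inherited from $P$, and $h^{1,2}$ is the naive count of parameters. No Lefschetz theorem, deformation theory or computer is needed. The divisorial contraction of $X_7$ is then written down by a formula. The maps to $G(2,4)$ and the idea of counting nodes by Euler numbers are taken from \cite{KK}, and the descent to $X_8$ from \cite{HT}. The vanishing on the fibers that we use also underlies Kuznetsov's duality for projective bundles \cite{Kz}.

Theorems \ref{t6}, \ref{t7} and \ref{t8} below contain Theorems 3.8, 4.3, 5.2 and Proposition 5.1 of \cite{KK}, as well as the value $h^{1,2}(X_6)=34$. There is one change: the small contraction of $X_7$ produces $65$ nodes, and not $63$ (Remark \ref{63}). The proof is complete at the end of Section \ref{s8} and does not use the cascade. In Section \ref{cascade} we nevertheless give a direct proof of the remaining theorem of \cite{KK}, Theorem 3.1 on the nodal Pfaffian threefold, and of its analogue in degree $7$.

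\section{Linear sections of projective bundles}
Projective spaces and bundles parametrize lines. A sheaf is \emph{acyclic} if all its cohomology vanishes, including $H^0$. We write $e$ for the topological Euler number.

Let $G$ be $\PP^4$ or the quadric $G(2,4)\subset\PP^5$. Recall that $b_2(G)=1$, that $h^{p,q}(G)=0$ for $p\ne q$, and that $T_G$ has no higher cohomology, while $h^0(T_G)$ is $24$ or $15$ respectively.

\begin{propo}\label{hodge}
Let $E$ be an acyclic vector bundle of rank $n\ge2$ on $G$ with $\det E\simeq\omega_G$, such that $E^*$ and $E\otimes E^*$ have no higher cohomology. Let $X$ be a transversal intersection of $n$ divisors from $|\OO_P(1)|$ in $P=\PP(E)$. Then $X$ is a Calabi--Yau threefold with
\[
h^{1,1}=2,\qquad h^{1,2}=n\bigl(h^0(E^*)-n\bigr)-\bigl(h^0(T_G)+h^0(E\otimes E^*)-1\bigr).
\]
\end{propo}

\begin{proof}
Let $\pi\colon P\to G$ be the projection. We have $\dim P=n+3$. The cohomology of $\OO_P$ is $\CC$ in degree $0$, and that of $\Omega^1_P$ is $\CC^2$ in degree $1$. The sequences
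\begin{equation}\label{euler}
0\to\OO_P\to\pi^*E(1)\to T_\pi\to0,\qquad 0\to T_\pi\to T_P\to\pi^*T_G\to0
\end{equation}
show that $\omega_P=\OO_P(-n)$, that $T_P$ has no higher cohomology, and that
\[
h^0(T_P)=h^0(T_G)+h^0(E\otimes E^*)-1.
\]

For $0<k<n$, the twist by $\OO_P(-k)$ of any bundle pulled back from $G$ is acyclic, because it is acyclic on the fibers $\PP^{n-1}$. The bundle $\pi^*E$ is acyclic by assumption. Hence \eqref{euler} shows that $T_P(-k)$ is acyclic for $0<k<n$. Now tensor the Koszul resolution
\begin{equation}\label{koszul}
0\to\OO_P(-n)\to\OO_P(1-n)^{\oplus n}\to\dots\to\OO_P(-1)^{\oplus n}\to\II_X\to0
\end{equation}
with $F=\OO_P$ or $F=T_P$. Only the leftmost term of the resolution has cohomology, so by Serre duality
\[
H^j(\II_X\otimes F)\simeq H^{j+n-1}(F\otimes\omega_P)\simeq H^{4-j}(F^*)^*.
\]

For $F=\OO_P$ this vanishes when $j\le3$. Thus $h^0(\OO_X)=1$ and $h^1(\OO_X)=h^2(\OO_X)=0$, and $X$ is Calabi--Yau by adjunction. For $F=T_P$ it is $\CC^2$ when $j=3$ and zero otherwise. Thus
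\[
h^0(T_P|_X)=h^0(T_P),\qquad h^1(T_P|_X)=0,\qquad h^2(T_P|_X)=2.
\]
Twisting \eqref{koszul} by $\OO_P(1)$, we see that the cohomology of $\II_X(1)$ is $\CC^n$ in degree $0$. So $\OO_X(1)$ has no higher cohomology, and $h^0(\OO_X(1))=h^0(E^*)-n$.

Finally $T_X\simeq\Omega^2_X$, so that $h^0(T_X)=0$, $h^1(T_X)=h^{1,2}$ and $h^2(T_X)=h^{1,1}$. Both formulas can now be read off from
\[
0\to T_X\to T_P|_X\to\OO_X(1)^{\oplus n}\to0.\qedhere
\]
\end{proof}

For the rest of this section $V=\CC^4$, $G=G(2,V)$, and $U$ is the tautological subbundle. The hypotheses above will be checked with the following easy case of Bott's theorem.

\begin{lemm}\label{bott}
For $0\le a,b\le2$ the bundle $S^aU^*\otimes S^bU$ has the same cohomology as $\OO_{\PP^3}(a-b)$.
\end{lemm}

\begin{proof}
On the variety of flags $\ell\subset U\subset V$, the bundle $\ell^{-a}\otimes S^bU$ has the cohomology in question, as we see by projecting to $G$. It has a filtration with quotients $\ell^{b-a-k}\otimes(U/\ell)^k$, $0\le k\le b$. Those with $k=1,2$ are acyclic on the fibers $\PP^2$ of the projection to $\PP(V)$. The remaining one is the pull-back of $\OO_{\PP^3}(a-b)$.
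\end{proof}

Next, let $W$ be a vector space of matrices with four rows. We make two assumptions:
\begin{itemize}
\item the matrices in $W$ whose columns lie in $U$ form a subbundle $E\subset W\otimes\OO_G$ of rank $n$ with $\det E\simeq\OO_G(-4)$;
\item the matrices of rank one form a subset of dimension less than $n$ in $\PP(W)$.
\end{itemize}
Let $L\subset W$ be a generic subspace of codimension $n$, and let $X\subset\PP(L)$ be the scheme defined by the $3\times3$ minors. All matrices in $X$ have rank exactly two. The argument for nodality below is the standard one (cf.~\cite{W}).

\begin{propo}\label{nodes}
The scheme $X$ is isomorphic to a transversal intersection of $n$ divisors from $|\OO(1)|$ in $\PP(E)$. The map $\pi\colon X\to G$ sending a matrix to its column space is a small resolution of a nodal complete intersection of type $(2,4)$ in $\PP^5$. It contracts $88+e(X)/2$ curves, all of which are lines.
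\end{propo}

\begin{proof}
On $X$ the $3\times3$ minors vanish and the $2\times2$ minors have no common zero. So the columns span a rank two subbundle of $V\otimes\OO_X$, and $x\mapsto(\pi(x),x)$ is a morphism inverse to the projection $\PP(E)\cap(G\times\PP(L))\to X$. This intersection is transversal by Bertini's theorem.

Write $L=\ker\varphi$ with $\varphi\colon W\to\CC^n$ generic. The fiber of $\pi$ over $g\in G$ is the linear space $\PP(\ker\varphi|_{E_g})$. Hence the image of $\pi$ is the zero locus of $\det(\varphi|_E)\in H^0(\OO_G(4))$. The sections $\varphi|_E$ generate the bundle $\mathcal Hom(E,\OO_G^n)$. By generic smoothness, a generic one is therefore transversal to each locus of maps of corank $k$. This locus has codimension $k^2$, so only $k\le2$ occurs.

Near a point of corank $k$, row and column operations bring $\varphi|_E$ to the form $\operatorname{diag}(I_{n-k},Z)$. Transversality means that the entries of $Z$ are part of a system of local coordinates. Locally $\pi$ is the projection
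\[
\{(g,\xi)\in G\times\PP^{k-1}: Z(g)\xi=0\}\longrightarrow\{\det Z=0\}.
\]
For $k=1$ this is an isomorphism onto a smooth hypersurface. For $k=2$ it is the usual small resolution of a node.

A smooth complete intersection of type $(2,4)$ has $e=-176$. Topologically, $X$ is obtained from it by replacing one $3$-sphere by a $2$-sphere for each of the $\delta$ nodes. Hence $e(X)=-176+2\delta$.
\end{proof}

\begin{rema}\label{cone}
Suppose that a Calabi--Yau threefold with $h^{1,1}=2$ has two birational morphisms onto normal projective varieties, that each contracts a curve, and that some curve is contracted by only one of them. The pull-backs of ample classes are then nef, not ample and not proportional. So they span the two faces of the K\"ahler cone, and the two morphisms are the corresponding primitive contractions.
\end{rema}

\section{Del Pezzo of degree 6}
Let $W$ be the space of all $4\times4$ matrices. Then $E=U^{\oplus4}$ has rank $n=8$ and determinant $\OO_G(-4)$. The rank one locus $\PP^3\times\PP^3$ has dimension $6<8$. So Proposition \ref{nodes} applies to $X_6\subset\PP(L)=\PP^7$.

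\begin{theo}\label{t6}
The scheme $X_6$ is a Calabi--Yau threefold with $h^{1,1}=2$ and $h^{1,2}=34$. Each face of its K\"ahler cone defines a small contraction onto a complete intersection of type $(2,4)$ in $\PP^5$ whose singularities are $56$ nodes.
\end{theo}

\begin{proof}
By Lemma \ref{bott}, the bundle $E$ satisfies the hypotheses of Proposition \ref{hodge}, with $h^0(E^*)=h^0(E\otimes E^*)=16$. Hence $h^{1,1}=2$ and
\[
h^{1,2}=8\cdot8-(15+16-1)=34.
\]
Thus $e(X_6)=-64$, and the column space map contracts $88-32=56$ lines to nodes. By transposition, so does the row space map. A line contracted by both maps would be a pencil of matrices with fixed row and column spaces, that is, a pencil of $2\times2$ matrices. Such a pencil has a member of rank one, and $X_6$ has none. We conclude by Remark \ref{cone}.
\end{proof}

\section{Del Pezzo of degree 7}
Let $W=S^2V\oplus V$ be the space of $4\times5$ matrices $(S\,|\,v)$ with $S$ symmetric. Then $E=S^2U\oplus U$ has rank $n=5$ and determinant $\OO_G(-4)$. The rank one matrices $(\lambda uu^T\,|\,\mu u)$ form a subset of dimension $4<5$ in $\PP(W)=\PP^{13}$. So Proposition \ref{nodes} applies to $X_7\subset\PP(L)=\PP^8$.

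Let $D\subset X_7$ be defined by the $2\times2$ minors of $S$. The map $(S\,|\,v)\mapsto S$ identifies $L$ with a generic hyperplane of $S^2V$. Hence $D$ is a generic hyperplane section of the second Veronese image of $\PP^3$, and $D\simeq\PP^1\times\PP^1$. Following \cite{KK}, we add a variable $t$ and define $Y\subset\PP(L\oplus\CC)=\PP^9$ by the $3\times3$ minors of
\[
K=\begin{pmatrix}S&v\\ v^T&t\end{pmatrix}.
\]
Let $p\in Y$ be the point $S=v=0$, and let $H$ be the hyperplane class of $X_7$.

\begin{theo}\label{t7}
The scheme $X_7$ is a Calabi--Yau threefold with $h^{1,1}=2$ and $h^{1,2}=25$. One face of its K\"ahler cone defines a small contraction onto a complete intersection of type $(2,4)$ in $\PP^5$ whose singularities are $65$ nodes. The other is spanned by $H+D$. The system $|H+D|$ defines a birational morphism onto $Y$ with exceptional locus $D$, which is contracted to $p$, and $Y$ is a normal Calabi--Yau threefold.
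\end{theo}

\begin{proof}
By Lemma \ref{bott}, the bundle $E$ satisfies the hypotheses of Proposition \ref{hodge}, with $h^0(E^*)=10+4$ and $h^0(E\otimes E^*)=1+1+4$. Hence $h^{1,1}=2$ and
\[
h^{1,2}=5\cdot9-(15+6-1)=25.
\]
Thus $e(X_7)=-46$, and $\pi$ contracts $88-23=65$ lines to nodes.

We turn to the second contraction. In a local frame of $\pi^*U$, the pair $(S,v)$ becomes a symmetric $2\times2$ matrix $s$ and a vector $y$ with two entries. Define $d$ and $q$ by
\[
\det\begin{pmatrix}s&y\\ y^T&t\end{pmatrix}=td-q .
\]
Then $d=\det s$ is a local equation of $D$, and a change of frame multiplies $d$ and $q$ by the same unit. They have no common zero. Indeed, at a zero of $d$ we can take $s=\operatorname{diag}(\sigma,0)$, and then $q=\sigma y_2^2\neq0$ because $(s\,|\,y)$ has rank two. So
\[
\psi=[\,dS:dv:q\,]\colon X_7\longrightarrow\PP^9
\]
is a morphism, with $\psi^{-1}(p)=D$ and $\psi^*\OO(1)=\OO(H+D)$.

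The projection from $p$ maps $Y\setminus\{p\}$ to $X_7$. Over $X_7$, a local change of basis turns $K$ into the above $3\times3$ matrix bordered by zeros, so its ideal of $3\times3$ minors is generated by $td-q$. Therefore $Y\setminus\{p\}$ is the graph of $t=q/d$ over $X_7\setminus D$. In other words, $\psi\colon X_7\setminus D\to Y\setminus\{p\}$ is an isomorphism.

In particular $Y$ has codimension $6$. By a theorem of Kutz \cite{Ku}, the quotient of a polynomial ring by the $3\times3$ minors of a symmetric $5\times5$ matrix is Cohen--Macaulay whenever it has this codimension. So $Y$ is linearly normal, and it is normal because it is smooth away from $p$. It follows that $\psi$ is given by the complete system $|H+D|$, that $\omega_Y\simeq\OO_Y$, and that $H^1(\OO_Y)\subset H^1(\OO_{X_7})=0$. As $\psi$ contracts a surface and $\pi$ only finitely many curves, Remark \ref{cone} applies.
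\end{proof}

\begin{rema}\label{63}
The number of nodes is given as $63$ in \cite[Thm.~4.3]{KK}, which is incompatible with the Hodge numbers stated there. The Thom--Porteous formula confirms our value independently. Put $a=c_1(U^*)$ and $b=c_2(U^*)$, so that $a^4=2$ and $a^2b=b^2=1$. The bundle $E^*$ has $c_1=4a$, $c_2=5a^2+5b$ and $c_3=2a^3+11ab$. The number of points of corank two is $c_2^2-c_1c_3=125-60=65$.
\end{rema}

\section{Del Pezzo of degree 8}\label{s8}
Let $L$ be a generic subspace of codimension $5$ in the space of symmetric $5\times5$ matrices, so that $X_8\subset\PP(L)=\PP^9$. The rank one locus has dimension $4$, so it misses $\PP(L)$.

The matrices of rank two form one $GL_5$-orbit. Along it the $3\times3$ minors define a smooth scheme, because near $\operatorname{diag}(1,1,0,0,0)$ they express the lower right $3\times3$ block in terms of the other entries. The map $(u,w)\mapsto uw^T+wu^T$ from the complement of the diagonal in $\PP^4\times\PP^4$ onto this orbit is equivariant and two-to-one, so it is an \'etale double cover. Let $\widetilde X$ be the preimage of $X_8$.

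\begin{theo}\label{t8}
The scheme $X_8$ is a Calabi--Yau threefold with $h^{1,1}=1$ and $h^{1,2}=26$.
\end{theo}

\begin{proof}
The symmetric divisors of bidegree $(1,1)$ form a system without base points, so $\widetilde X$ is a transversal intersection of five of them. We have $\PP^4\times\PP^4=\PP(E)$ for $E=\OO_{\PP^4}(-1)^{\oplus5}$, with $\OO_{\PP(E)}(1)=\OO(1,1)$. By Proposition \ref{hodge}, the threefold $\widetilde X$ is Calabi--Yau with $h^{1,1}=2$ and
\[
h^{1,2}=5\cdot20-(24+25-1)=52.
\]

Hence $X_8$ is smooth and connected, with $h^1(\OO)=h^2(\OO)=0$, $\chi(\OO)=0$ and $e=-50$. In particular it has a nonzero holomorphic $3$-form, which vanishes nowhere because its pull-back vanishes nowhere. The covering involution exchanges the two hyperplane classes $h_1,h_2$ of $\widetilde X$. They are distinct, since $h_1^3=5$ and $h_1^2h_2=10$. So the invariant part of $H^2(\widetilde X,\CC)$ is a line. This gives $h^{1,1}(X_8)=1$, and then $e=-50$ gives $h^{1,2}(X_8)=26$.
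\end{proof}

\section{The cascade}\label{cascade}
Let $i=6$ or $7$. Write a matrix of the $i$-th type in Table \ref{tab} as
\[
F=\begin{pmatrix}t&r\\ c&M\end{pmatrix},\qquad\text{and put}\qquad
N=\begin{pmatrix}r\\ M\end{pmatrix},\quad N'=(c\,|\,M).
\]
Here $t$ is a single entry and $M$ has three rows $M_1,M_2,M_3$. For $i=7$ we have $r_j=c_j$ and $M_{jk}=M_{kj}$ for $j,k\le3$. Let $W'$ be the space of triples $(r,c,M)$, and let $\Lambda=\PP^i\subset\PP(W')$ be a generic linear subspace. It has codimension $8$ for $i=6$ and $5$ for $i=7$.

The $2\times2$ minors of $M$ define a del Pezzo surface $D'\subset\Lambda$ of degree $i$. With $t$ as a new variable, the $3\times3$ minors of $F$ define a scheme $Y\subset\PP^{i+1}$. Let $p\in Y$ be the point where only $t$ is nonzero.

For $i=7$ let $X'\subset\Lambda$ be defined by the $3\times3$ minors of $N$. For $i=6$ let it be defined by the $6\times6$ Pfaffians of
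\[
\begin{pmatrix}0&c^T&r\\ -c&0&M\\ -r^T&-M^T&0\end{pmatrix},
\]
which up to sign are the maximal minors of $N$ and $N'$. This is the Pfaffian threefold of \cite[Thm.~3.1]{KK}. Indeed, write $M=A+S$ with $A$ skew-symmetric and $S$ symmetric. After reordering, the $6\times6$ block used there is $\left(\begin{smallmatrix}A&S\\-S&-A\end{smallmatrix}\right)$, and congruence by $\frac1{\sqrt2}\left(\begin{smallmatrix}I&-I\\I&I\end{smallmatrix}\right)$ turns it into ours. In both cases $D'\subset X'$, and the projection from $p$ maps $Y\setminus\{p\}$ to $X'$.

\begin{theo}
The scheme $X'$ is a nodal Calabi--Yau threefold, with $20$ nodes for $i=6$ and $11$ nodes for $i=7$. The projection from $p$ induces a small resolution $\operatorname{Bl}_pY\to X'$, which maps the exceptional divisor over $p$ isomorphically onto $D'$.
\end{theo}

\begin{proof}
For $i=6$ the locus $\{\rk N\le1,\ \rk N'\le1\}\subset\PP(W')$ has dimension $6$. For $i=7$ the locus $\{\rk N\le1\}$ has dimension $4$. So $\Lambda$ misses these loci. Transposing $F$ if necessary when $i=6$, we may therefore work near a point of $X'$ where $\rk N=2$. We may permute the last three rows of $F$, or add one of them to the first row, provided that we do the same with the first four columns. So we may assume that $r$ and $M_1$ are independent at our point.

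We first solve the equations in the whole space $W'$. The vanishing of the $3\times3$ minors of $N$ means that
\[
M_j=\alpha_jM_1+w_jr\qquad(j=2,3)
\]
for uniquely determined $\alpha_j,w_j$. Replace the coordinates $c_2,c_3$ by $\gamma_j=c_j-\alpha_jc_1$. Row operations turn $N'$ into the matrix with rows $(c_1,M_1)$, $(\gamma_2,w_2r)$, $(\gamma_3,w_3r)$. Hence for $i=6$ the remaining equations of $X'$ reduce to
\begin{equation}\label{node}
w_2\gamma_3-w_3\gamma_2=0.
\end{equation}
For $i=7$ we have to impose the symmetry of $M$ instead. The conditions $M_{1j}=M_{j1}=\alpha_jM_{11}+w_jc_1$ eliminate $M_{12}$ and $M_{13}$, and then $M_{23}=M_{32}$ becomes \eqref{node}. In both cases we obtain locally the product of the node \eqref{node} with a smooth variety. By Bertini's theorem, $\Lambda$ is transversal both to its smooth locus and to its singular locus. So $X'$ is a threefold whose only singularities are nodes, at the points where $w=\gamma=0$.

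Row operations turn the last two rows of $F$ into $(\gamma_j-tw_j,0)$. So $Y\setminus\{p\}$ is given over $X'$ by $\gamma=tw$. The blow-up is its closure in the $\PP^1$-bundle with fiber coordinate $t=t_0/t_1$, that is,
\[
t_1\gamma_2=t_0w_2,\qquad t_1\gamma_3=t_0w_3 .
\]
This is a small resolution of \eqref{node}. The exceptional divisor $t_1=0$ maps isomorphically onto $\{w=0\}=D'$.

The condition $w=\gamma=0$ says that $\rk N'=1$. In the $\PP^{11}$ of all matrices $N'$, the rank one locus is the scroll over $\PP^2$ given by $\PP(\OO(-1)^{\oplus4})$ for $i=6$, and by $\PP(\OO(-1)^{\oplus2}\oplus\OO(-2))$ for $i=7$. It has codimension $i$. Its degree is the coefficient of $h^2$ in $(1-h)^{-4}$ or in $(1-h)^{-2}(1-2h)^{-1}$, that is, $10$ or $11$. Since $\Lambda$ maps isomorphically onto a generic $\PP^i\subset\PP^{11}$, we find $10$ or $11$ nodes with $\rk N=2$. For $i=6$ transposition gives $10$ more, with $\rk N=1$.

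Finally, $X'\subset\PP^i$ has the expected codimension $i-3$. Hence $\OO_{X'}$ is resolved by the Buchsbaum--Eisenbud complex \cite{BE} for $i=6$ and by the Gulliksen--Neg\aa rd complex \cite{GN} for $i=7$. These are self-dual complexes of sums of line bundles, of length $i-3$, with last term $\OO(-i-1)$. Therefore $X'$ is connected, $H^1(\OO_{X'})=0$ and $\omega_{X'}\simeq\OO_{X'}$.
\end{proof}

\end{document}
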